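\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\row}{{\mathrm{row}}}
\newcommand{\col}{{\mathrm{col}}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $p$-ranks of incidence matrices of subspaces]
{The $p$-ranks of the incidence matrices of subspaces of fixed dimension
and fixed codimension in $\PG(n-1,q)$ and $\AG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $r$ and $c$ and every even $q$, we determine the first two terms,
as a polynomial in $n$, of the $2$-rank of the incidence matrix of
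$r$-dimensional and $(n-c)$-dimensional subspaces of $\Ff_q^n$. Both are
given by hook length formulas. For $q=2$ we prove that the third term has
no formula of the same kind. For odd $q$ we determine the leading
coefficient up to a relative error which is exponentially small in $c$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^t$ with $p$ prime, and let $V=\Ff_q^n$. For $r\le s$ let $A_{r,s}$
be the $(0,1)$-matrix whose rows are indexed by the $r$-dimensional
subspaces $W$ of $V$, whose columns are indexed by the $s$-dimensional
subspaces $U$, and which has a $1$ in position $(W,U)$ exactly when
$W\subseteq U$. This paper is about the $p$-rank of $A_{r,s}$.

Away from the prime $p$ these matrices are well understood. Kantor
\cite{kantor} found their rational rank, Frumkin and Yakir \cite{fy} their
rank in characteristic $\ell\ne p$, and Chandler \cite{chandler} an
$\ell$-adic diagonal form resembling that of Wilson \cite{wilson} for
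subsets. In characteristic $p$ the case $r=1$ is solved. The rank is due to
Hamada \cite{hamada}, the module structure to Bardoe and Sin \cite{bs}, and
the Smith normal form to Chandler, Sin and Xiang \cite{csx}. Sin
\cite{sinint} found the $p$-rank, for all dimensions, of the different
relation of nonzero intersection. The $p$-rank of $A_{r,s}$ for general $r$
and $s$ is singled out as an open problem in \cite{csx}; see also
\cite{ss,sinsurvey}.

We treat arbitrary $r$ and arbitrary codimension $c=n-s$. When these are
fixed, the $p$-rank is a polynomial in $n$. Our main theorem gives its two
highest coefficients in closed form for every even $q$. We know of no
earlier formula for them which covers all $r$ and $c$. We also show that,
for $q=2$, formulas of this kind stop after two terms. We do not obtain an
exact formula for the $p$-rank in general. That problem, and the Smith
normal form problem, remain open.

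The paper is organized as follows. In Section 2 we split the incidence
matrix into blocks which do not depend on $n$. This is the cross effect
decomposition of Eilenberg and Mac Lane \cite{em}. The results are stated
in Section 3. Section 4 collects facts about tableaux, and Section 5 treats
the leading coefficient. The main theorem is proved in Section 6. In
Section 7 we use the familiar splitting properties of Steinberg modules,
together with Lang's theorem, to prove the other two theorems. Section 8
deals with $\AG(n,q)$.

\section{Differences of the Incidence Function}

Fix $r,c\ge1$ and put
$$N=rc(p-1),\qquad M=tN.$$
Let $w_1,w_2,\ldots$ range over $\Ff_q^r$ and $u_1,u_2,\ldots$ over
$\Ff_q^c$, with coordinates $w_{ia}$ and $u_{ib}$. We call the subscripts
$i$ {\it letters}. The functions of these vectors have a basis consisting
of the monomials with all exponents less than $q$. We regard a function of
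$(w,u)$ as a matrix over $\Ff_q$. Its column space is spanned by the
coefficients of the basis monomials in $u$, which are functions of $w$.

On any vector space, let $\delta$ be the characteristic function of
$\{0\}$. Define
$$B_n(w,u)=\delta\Big(\sum_{i=1}^n w_i\otimes u_i\Big),\qquad
R(n)=\rank B_n .$$
Note that $R(n)$ is unchanged when $r$ and $c$ are interchanged.

\begin{Lemma}\label{same}
If $n\ge r+c$, then $R(n)$ is the $p$-rank of $A_{r,n-c}$.
\end{Lemma}

\begin{proof}
Let $W$ be the row space of the $r\times n$ matrix $(w_1,\ldots,w_n)$, and
let $U$ be the kernel of the $c\times n$ matrix $(u_1,\ldots,u_n)$. Then
$B_n(w,u)=1$ if and only if $W\subseteq U$. So, apart from repeated rows
and columns, $B_n$ is the inclusion matrix of subspaces of dimension at
most $r$ in subspaces of dimension at least $n-c$. Nonzero Gaussian
binomial coefficients are congruent to $1$ modulo $p$. Hence the row of $W$
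is the sum of the rows of the $r$-subspaces containing $W$, and the column
of $U$ is the sum of the columns of the $(n-c)$-subspaces of $U$.
\end{proof}

Write $[m]=\{1,\ldots,m\}$ and set
$$\Phi_m(w,u)=\sum_{J\subseteq[m]}(-1)^{m-|J|}\,
\delta\Big(\sum_{i\in J}w_i\otimes u_i\Big),\qquad \rho_m=\rank\Phi_m .$$

\begin{Lemma}\label{poly}
We have $R(n)=\sum_{m=0}^{M}\rho_m\binom nm$.
\end{Lemma}

\begin{proof}
For $J\subseteq[n]$ let $I_J$ be the space of functions of $w$ which depend
only on the letters of $J$ and vanish when $w_i=0$ for some $i\in J$. The
space of all functions of $w$ is the direct sum of the $I_J$. Define $I'_J$
in the same way for $u$. By M\"obius inversion
$B_n=\sum_J\Phi_{|J|}(w_J,u_J)$, and the term indexed by $J$ lies in
$I_J\otimes I'_J$. So the ranks add.

For $Z\in\Ff_q^r\otimes\Ff_q^c$ we have
\begin{equation}\label{delta}
\delta(Z)=\prod_{a=1}^r\prod_{b=1}^c
\Big(1-\prod_{j=0}^{t-1}\big(Z_{ab}^{p^j}\big)^{p-1}\Big).
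\end{equation}
This is a signed sum of products of at most $M$ additive functions. If
$\ell_1,\ldots,\ell_d$ are additive, inclusion and exclusion gives
\begin{equation}\label{onto}
\sum_{J\subseteq[m]}(-1)^{m-|J|}\prod_{e=1}^d\ell_e\Big(\sum_{i\in J}v_i\Big)
=\sum_{\pi}\prod_{e=1}^d\ell_e(v_{\pi(e)}),
\end{equation}
where $\pi$ runs over the surjections $[d]\to[m]$. Hence $\Phi_m=0$ for
$m>M$.
\end{proof}

\section{The Main Theorem}

Let
$$h=\prod_{a=1}^r\prod_{b=1}^c(a+b-1)$$
be the product of the hook lengths of the $r\times c$ rectangle.

\begin{Theorem}\label{main}
Let $q=2^t$ and $r,c\ge1$. For $n\ge r+c$ the $2$-rank of $A_{r,n-c}$ is a
polynomial $R(n)$ of degree $trc$, and
$$R(n)=\Big(\frac{n^{rc}}{h}\Big)^{t}\Big(1+\frac{\gamma}{n}+O(n^{-2})\Big),$$
where
$$\gamma=\frac{rc\,\big(4-(c-r)^2\big)}{2(r+c)}\ \text{ if }t=1,\qquad
\gamma=-\frac{t\,rc\,(c-r)^2}{2(r+c)}\ \text{ if }t\ge2 .$$
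\end{Theorem}

\begin{Theorem}\label{third}
Let $q=2$. There is no rational function of $r$ and $c$ which equals the
coefficient of $n^{rc-2}$ in $hR(n)$ for all sufficiently large $r$ and $c$.
\end{Theorem}

For a partition $\mu$, let $f^\mu$ be the number of standard tableaux of
shape $\mu$.

\begin{Theorem}\label{odd}
Let $q=p^t$ be arbitrary, and let $\mu$ be the rectangle with $r$ rows and
$c(p-1)$ columns. The leading term of $R(n)$ is $(\kappa n^N/N!)^t$, where
$\kappa$ is an integer independent of $t$ and $1\le\kappa\le f^\mu$. For
fixed $p$ and $r$ there is a constant $\vartheta<1$ such that
$\kappa=f^\mu(1-O(\vartheta^c))$ as $c\to\infty$.
\end{Theorem}

\begin{Remark}
(1) For $r=1$, $c=2$ and $q=2^t$, Hamada's formula reads
$$R(n)=1+\operatorname{trace}
\begin{pmatrix}n&\binom n3\\ 1&\binom n2\end{pmatrix}^{t}.$$
It gives $\gamma=1$ for $t=1$ and $\gamma=-t/3$ for $t\ge2$, in agreement
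with Theorem~\ref{main}.

(2) For $r=c=3$ and $q=2$ we obtain $R(n)=(n^9+3n^8)/8640+O(n^7)$.

(3) Theorem~\ref{third} does not exclude a formula valid only for $r\le c$.
\end{Remark}

By Lemma~\ref{poly}, to prove Theorem~\ref{main} we must compute $\rho_M$
and $\rho_{M-1}$. The first is the dimension of a sum of tensor products of
Specht modules. For the second we must allow for the carry from one binary
digit to the next which occurs when a coordinate is squared.

\section{Tableaux}

In this section $p=2$ and $N=rc\ge2$. We treat the $w_i$ as vectors of
indeterminates, and we give each letter an auxiliary $(r+1)$st coordinate
$z_i$. We also use two extra letters, whose vectors are written $x$ and $y$.

For a list $I$ of at most $r+1$ letters, let $[I]$ be the determinant of
their first $|I|$ coordinates. When $|I|=r$ we call it a {\it bracket}. For
$|I|=r+1$, expansion along a row gives
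\begin{equation}\label{pluecker}
\sum_{i\in I}w_i\,[I\setminus i]=0,\qquad
\sum_{i\in I}z_i\,[I\setminus i]=[I].
\end{equation}
We identify a tableau filled with letters with the product of the
determinants of its columns. The standard basis theorem, valid over every
field \cite[\S8.1]{fulton}, says that the semistandard tableaux of a given
shape and content form a basis for the span of all tableaux of that shape
and content.

Write $f^\mu=f^\mu_\row+f^\mu_\col$, according as the entry $2$ of a
standard tableau lies in the first row or in the first column. For a set
$J$ of letters of the appropriate size we define three spans of tableaux of
shape $\mu$, in which each letter of $J$ occurs once:
\begin{itemize}
\item $S^\mu(J)$, with no other letters;
\item $S^\mu_\row(J)$, with $x$ occurring twice in addition;
\item $S^\mu_\col(J)$, with $x$ and $y$ occurring in addition, in the same
column.
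\end{itemize}
For a polynomial $s$ which is quadratic in $x$, put
$\partial s=s(x+y)+s(x)+s(y)$.

\begin{Lemma}\label{dims}
These spaces have dimensions $f^\mu$, $f^\mu_\row$ and $f^\mu_\col$
respectively, and $\partial S^\mu_\row(J)\subseteq S^\mu_\col(J)$.
\end{Lemma}

\begin{proof}
Order the letters so that $x$ and $y$ come first. The first two dimensions
follow from the basis theorem. Setting $y=x$ maps $S^\mu(J\cup\{x,y\})$
onto $S^\mu_\row(J)$, so the kernel has dimension $f^\mu_\col$. The kernel
contains $S^\mu_\col(J)$, which contains $f^\mu_\col$ standard tableaux.
Hence the two are equal. Finally, $\partial s$ lies in this kernel for
$s\in S^\mu_\row(J)$.
\end{proof}

We need three shapes:
$$\lambda=(c^r),\qquad \lambda^+=(c+1,c^{r-1}),\qquad \lambda^-=(c^r,1).$$
We drop the superscript $\lambda$, and we abbreviate the superscripts
$\lambda^\pm$ to $\pm$.

A tableau of shape $\lambda^+$ is the first coordinate of a vector $w_is$,
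where $s$ is a product of $c$ brackets. Any linear combination of such
vectors is equivariant under $\mathrm{SL}_r$, which contains the
permutation matrices, and so it is determined by its first coordinate. We
therefore regard the elements of $S^+$, $S^+_\row$ and $S^+_\col$ as
vectors.

Put $\Delta=c-r$ and $\sigma=r+c$. The hook length formula gives
\begin{equation}\label{hooks}
f=\frac{N!}{h},\qquad f^+=\frac{(N+1)r}{\sigma}f,\qquad
f^-=\frac{(N+1)c}{\sigma}f .
\end{equation}
The difference $f^\mu_\row-f^\mu_\col$ is the value of the irreducible
character indexed by $\mu$ on a transposition. By Frobenius' formula it
equals $f^\mu/\binom{|\mu|}2$ times the sum of the contents of the boxes of
$\mu$. For $\lambda$, $\lambda^+$ and $\lambda^-$ these sums are
$N\Delta/2$, $N\Delta/2+c$ and $N\Delta/2-r$. Substitution yields
\begin{align}
f_\row f^++f_\col f^-&=\frac{(N+1)f^2}{2}
\Big(1-\frac{\Delta^2}{\sigma(N-1)}\Big),\label{num1}\\
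f^+_\row+f^-_\col-f&=f\Big(\frac{N-1}2+\frac{4-\Delta^2}{2\sigma}\Big),
\label{num2}\\
f^+_\col+f^-_\col&=\tfrac12f\,(N+1-\Delta)=f+(N-1)f_\col .\label{num3}
\end{align}

\section{The Leading Coefficient}

Here $p$ is arbitrary. For a set $J$ of $N$ letters, put
$$D_J=\sum\prod_{i\in J}w_{i,a(i)}\,u_{i,b(i)},$$
the sum being over the maps $(a,b):J\to[r]\times[c]$ all of whose fibres
have size $p-1$. Let $\kappa\ge1$ be the rank of $D_J$. For a set $I$ of
$r(p-1)$ letters, let $\theta_I$ be the coefficient of
$(\xi_1\cdots\xi_r)^{p-1}$ in $\prod_{i\in I}\sum_aw_{ia}\xi_a$. Taking
coefficients of monomials in $u$, we see that the column space of $D_J$ is
spanned by the products
\begin{equation}\label{thetas}
\theta_{I_1}\cdots\theta_{I_c},\qquad J=I_1\sqcup\cdots\sqcup I_c .
\end{equation}

\begin{Proposition}\label{top}
We have $\rho_M=M!\,(\kappa/N!)^t$. If $p=2$, then $\kappa=N!/h$.
\end{Proposition}

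\begin{proof}
Let $D_J^{(j)}$ be obtained from $D_J$ by raising every variable to the
power $p^j$. By \eqref{delta} and \eqref{onto}, $\Phi_M$ is a nonzero
multiple of
$$\sum D^{(0)}_{J_0}D^{(1)}_{J_1}\cdots D^{(t-1)}_{J_{t-1}},$$
summed over the ordered partitions of $[M]$ into $t$ sets of size $N$. Each
summand has rank $\kappa^t$. Different summands have no monomial in $w$ and
no monomial in $u$ in common, so their ranks add. If $p=2$, then $\theta_I$
is a bracket, and the products \eqref{thetas} are the tableaux of shape
$(c^r)$.
\end{proof}

\section{The Proof of Theorem~\ref{main}}

Let $q=2^t$. If $r=c=1$, then $R(n)=n^t+1$ by \eqref{delta}, and the
theorem holds. So assume that $N\ge2$, and put $m=M-1$.

Call $(a,b,j)\in[r]\times[c]\times\mathbb Z/t$ a {\it cell}, with column
$b$ and digit $j$. By \eqref{delta} and \eqref{onto}, $\Phi_m$ has one term
$$\prod_{(a,b,j)}\big(w_{\pi(a,b,j),a}\,u_{\pi(a,b,j),b}\big)^{2^j}$$
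for each surjection $\pi$ from the cells to $[m]$. In such a term exactly
one letter receives two cells. If $t\ge2$ there are no other terms. If
$t=1$ there is also a term for each bijection from all cells but one to
$[m]$.

We first split $\Phi_m$ into blocks. Suppose that the repeated letter
receives cells with different digits. This can be seen from the monomial in
$w$ alone, or from the monomial in $u$ alone, and so can the set $J_j$ of
letters receiving digit $j$. The terms with given sets $J_j$ add up to
$\prod_jD^{(j)}_{J_j}$, which has rank $f^t$. These blocks contribute
\begin{equation}\label{part1}
\binom t2N^2\,\frac{m!\,f^t}{N!^t}
\end{equation}
to $\rho_m$.

Next let $t\ge2$, and suppose that the repeated letter $i$ receives two
cells of the same digit $j$. Let $J_l$ be the set of letters receiving a
single cell of digit $l$, and adjoin $i$ to $J_{j+1}$. Then $|J_j|=N-2$,
$|J_{j+1}|=N+1$, and the other sets have size $N$. The factor in $w_i$ is
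either $w_{ia}^{2^{j+1}}$ or $(w_{ia}w_{ia'})^{2^j}$ with $a\ne a'$. So the
sets $J_l$ are again determined by the monomial in $w$, and likewise by the
monomial in $u$. We obtain
\begin{equation}\label{count}
\frac{t\;m!}{(N-2)!\,(N+1)!\,N!^{\,t-2}}
\end{equation}
further blocks. After applying a field automorphism we may take $j=0$. The
block is then $\Psi\prod_{l\ge2}D^{(l)}_{J_l}$, where $\Psi$ involves only
the letters of $J=J_0$ and $K=J_1$. Its rank is $f^{t-2}\rank\Psi$.

If $t=1$ we put $\Psi=\Phi_m$, $J=\emptyset$ and $K=[m]$.

\begin{Proposition}\label{psi}
The rank of $\Psi$ is $f_\row f^++f_\col f^-$ if $t\ge2$, and
$f^+_\row+f^-_\col-f$ if $t=1$.
\end{Proposition}

For the proof we describe the column space of $\Psi$ by polynomials.
Consider pairs $(X,\omega)$ of the following kind. The polynomial
$X=X(x)$ is a vector with $r$ coordinates, quadratic in $x$ and linear in
each letter of $J\cup K$. The family $\omega=(\omega_i)_{i\in K}$ consists
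of polynomials $\omega_i(x,y)$, alternating bilinear in $x,y$ and linear in
each letter of $J\cup K$ other than $i$. Let $\sharp$ denote the
substitution $w_{ia}\mapsto w_{ia}^2$ for all $i\in K$, and let
$e_1,\ldots,e_r$ be the standard basis. We attach to the pair the function
$$\Lambda(X,\omega)=\sum_{a}X_a(e_a)^\sharp+
\sum_{i\in K}\sum_{a<a'}w_{ia}w_{ia'}\,\omega_i(e_a,e_{a'})^\sharp .$$
We now list the coefficients in $\Psi$ of the basis monomials in $u$. Such
a monomial assigns the letters to columns, and permanents are determinants
in characteristic $2$.

\smallskip
\noindent{\bf Type I.} The monomial contains $u_{ib}u_{ib'}$ with $i\in K$
and $b\ne b'$. Its coefficient is obtained by putting $x=w_i$ in
$s^\sharp$, where $s$ is a product of brackets in which $x$ occurs twice.
The products $s$ which arise span $S_\row(J)\otimes S(K\setminus i)$ if
$t\ge2$, and $S_\row(K\setminus i)$ if $t=1$. Expanding $s$ as a quadratic
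form in $x$ shows that the coefficient is $\Lambda(X,\omega)$, with
$$X=w_is,\qquad \omega_i=\partial s,\qquad \omega_{i'}=0\quad(i'\ne i).$$

\smallskip
\noindent{\bf Type II, $t\ge2$.} Each letter has a single variable in the
monomial, and the repeated letter received two cells of the same column
$b$. The monomial assigns to column $b$ a set $L$ of $r-2$ letters of $J$
and a set $I$ of $r+1$ letters of $K$. Any member of $I$ can be the
repeated letter. Let $s'$ be the product of the brackets coming from the
other columns. The coefficient is $\Lambda(X,\omega)$, with
$$X=0,\qquad \omega_i=[x,y,L]\,[I\setminus i]\,s'\quad(i\in I),
\qquad\omega_i=0\quad(i\notin I).$$

\smallskip
\noindent{\bf Type II, $t=1$.} The monomial is multilinear, and one column
has a set $I$ of only $r-1$ letters. Either a cell of this column was
omitted or a letter of $I$ was repeated. These two possibilities give the
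two sums in $\Lambda(X,\omega)$, with
$$X=x\,[x,I]\,s',\qquad \omega_i=[x,y,I\setminus i]\,s'\quad(i\in I),
\qquad\omega_i=0\quad(i\notin I).$$

\smallskip
Let $\EE$ be the span of the pairs of Types I and II, so that
$\Lambda(\EE)$ is the column space of $\Psi$. Every pair in $\EE$ satisfies
\begin{equation}\label{relation}
\partial X=\sum_{i\in K}w_i\,\omega_i .
\end{equation}
For Type I this is clear, and for Type II it is the first identity in
\eqref{pluecker}.

\begin{Lemma}\label{inj}
The map $\Lambda$ is injective on $\EE$.
\end{Lemma}

\begin{proof}
Suppose that $\Lambda(X,\omega)=0$. The basis monomials containing
$w_{ia}w_{ia'}$ show that $\omega_i(e_a,e_{a'})=0$, so $\omega=0$. Then the
multilinear polynomial $\sum_aX_a(e_a)$ is zero. If $t\ge2$, its $a$th
summand has degree $c-2$ in the $a$th coordinates of the letters of $J$,
and degree $c$ in each of their other coordinates. If $t=1$ the same holds
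with $c-1$ and $K$ in place of $c-2$ and $J$. So the summands vanish
separately, and in particular $X_1(e_1)=0$.

The polynomial $X$ is equivariant for the simultaneous action of
$\mathrm{SL}_r(\overline\Ff_2)$ on $x$ and on all the letters. Hence
$\ell(X(x))=0$ for every vector $x$ and linear form $\ell$ with
$\ell(x)=1$. For $x\ne0$ these forms span the dual space. Thus $X=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{psi}]
By Lemma~\ref{inj} we must find $\dim\EE$. Let $\EE_0$ be the kernel of the
projection $(X,\omega)\mapsto X$ on $\EE$.

\smallskip
\noindent{\bf Case 1.} $t\ge2$. The image of the projection is
$S_\row(J)\otimes S^+(K)$, of dimension $f_\row f^+$. By Lemma~\ref{dims}
and \eqref{relation}, $\EE_0$ lies in the kernel of the surjection
$$\bigoplus_{i\in K}S_\col(J)\otimes S(K\setminus i)\longrightarrow
S_\col(J)\otimes S^+(K),\qquad \omega\mapsto\sum_iw_i\omega_i .$$
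By \eqref{hooks} this kernel has dimension
$f_\col\,((N+1)f-f^+)=f_\col f^-$. On the other hand, the pairs of Type II
lie in $\EE_0$. By \eqref{pluecker}, the map
$\omega\mapsto\sum_iz_i\omega_i$ takes them to a spanning set of
$S_\col(J)\otimes S^-(K)$. Hence $\dim\EE_0=f_\col f^-$.

\smallskip
\noindent{\bf Case 2.} $t=1$. The image of the projection is $S^+_\row(K)$,
of dimension $f^+_\row$. As before, $\EE_0$ lies in the kernel of a
surjection
$$\bigoplus_{i\in K}S_\col(K\setminus i)\longrightarrow S^+_\col(K).$$
So by \eqref{num3},
$$\dim\EE_0\le(N-1)f_\col-f^+_\col=f^-_\col-f .$$
Let $\EE'$ be the span of the pairs of Type II. On $\EE'$ we have
$X=x\,s(x)$ with $s\in S(K\cup\{x\})$, so the projection of $\EE'$ has
dimension at most $f$. The linear map
$$(X,\omega)\longmapsto z_x\,s(y)+z_y\,s(x)+\sum_iz_i\omega_i$$
takes a pair of Type II to $[x,y,I]\,s'$. These products include all
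standard tableaux of shape $\lambda^-$ whose first column begins with
$x,y$. Therefore $\dim\EE'\ge f^-_\col$, and so $\dim\EE_0\ge f^-_\col-f$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $t\ge2$. Combine
\eqref{part1}, \eqref{count}, Proposition~\ref{psi} and \eqref{num1}, and
use $f/N!=1/h$. This gives
$$\frac{h^t\rho_{M-1}}{(M-1)!}
=\binom t2N^2+t\binom N2-\frac{tN\Delta^2}{2\sigma}=\binom M2+\gamma .$$
For $t=1$, Proposition~\ref{psi} and \eqref{num2} show that the left side
is again $\binom M2+\gamma$. By Proposition~\ref{top}, $h^t\rho_M=M!$.
Since $M!\binom nM=n^M-\binom M2n^{M-1}+O(n^{M-2})$, Lemma~\ref{poly} yields
$$h^tR(n)=n^M+\gamma n^{M-1}+O(n^{M-2}).$$
Together with Lemma~\ref{same}, this proves the theorem. \qed

\section{Steinberg Modules and the Proofs of Theorems~\ref{third} and \ref{odd}}

Let $r\ge2$, let $G=\mathrm{SL}_r(\overline\Ff_p)$, and let $E$ be the
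space of linear forms on $\overline\Ff_p^{\,r}$. All modules are rational
and finite dimensional. For a module $Y$, let $\chi(Y)$ be the coefficient
of the trivial character when the character of $Y$ is expanded in Weyl
characters. By Weyl's formula, $|\chi(Y)|\le r!\dim Y$. We use the
following known facts.
\begin{enumerate}
\item Tensor products and direct summands of modules with good filtrations
have good filtrations. If $Y$ has one, then $H^1(G,Y)=0$ and
$\dim Y^G=\chi(Y)$. The module $E$ has one \cite[II.4]{jantzen}.
\item The Steinberg modules $\mathrm{St}_d$ are simple and self-dual, and
they have good filtrations. For a given $Y$, the module
$\mathrm{St}_d\otimes Y$ has a good filtration for all large $d$, by the
tensor identity and Kempf's theorem \cite[I.3.6, II.3.18, II.4.5]{jantzen}.
\item An indecomposable tilting module with $p$-regular highest weight is a
direct summand of a tensor power of the natural module \cite{erdmann}. In
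particular $\mathrm{St}_d$ is a summand of a tensor power of $E$.
\item Every $G$-endomorphism of $E^{\otimes l}$ is a linear combination of
permutations of the factors \cite{dp}.
\end{enumerate}
We view an element of $Y\otimes E^{\otimes l}$ as a multilinear function of
$l$ vectors with values in $Y$.

\begin{Lemma}\label{steinberg}
Let $0\ne\theta\in(E^{\otimes e})^G$ with $e\ge1$, and let
$v\in(Y\otimes E^{\otimes l_0})^G$ have values spanning $Y$. For
$l=l_0+ie$, let $\mathcal K_l$ be the span of the elements obtained from
$v\otimes\theta^{\otimes i}$ by permuting the $l$ factors. Then there is a
constant $\eta<r$ such that $\dim\mathcal K_l$ and
$\dim(Y\otimes E^{\otimes l})^G$ are both equal to
$\chi(Y\otimes E^{\otimes l})+O(\eta^l)$.
\end{Lemma}

\begin{proof}
The elements $v$ and $\theta$ define injective homomorphisms
$Y^*\to E^{\otimes l_0}$ and $\overline\Ff_p\to E^{\otimes e}$. Put
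$P=\mathrm{St}_d$. For given modules $Y_1,Y_2$ and large $d$, facts (1) and
(2) give $\operatorname{Ext}^1_G(P\otimes Y_1,P\otimes Y_2)=0$. So we may
fix $d$ such that both injections split after tensoring with $P$, and such
that $P\otimes Y$ has a good filtration. By composition, the injection
$$\iota=v\otimes\theta^{\otimes i}:Y^*\to E^{\otimes l}$$
splits after tensoring with $P$, for every $i$.

By (3) we can write $E^{\otimes b}=P\oplus P'$ for some $b$. Expanding the
tensor power gives
$$E^{\otimes l}=(P\otimes Z)\oplus Z',\qquad
Z'=P'^{\,\otimes\lfloor l/b\rfloor}\otimes E^{\otimes(l\bmod b)} .$$
Here $Z$ has a good filtration, and $\dim Z'=O(\eta^l)$ for some $\eta<r$.

A homomorphism $Y^*\to P\otimes Z$ is the same thing as a homomorphism
$P\otimes Y^*\to Z$. It therefore extends along $\iota$ to a homomorphism
$E^{\otimes l}\to P\otimes Z\subseteq E^{\otimes l}$. By (4) we conclude
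that
$$(Y\otimes P\otimes Z)^G\subseteq\mathcal K_l\subseteq
(Y\otimes E^{\otimes l})^G .$$
The first space has dimension $\chi(Y\otimes P\otimes Z)$ by (1). The
summand $Y\otimes Z'$ contributes $O(\eta^l)$ both to $\chi$ and to the
dimension of the invariants.
\end{proof}

By the hook length formula and Stirling's formula, a rectangle $\mu$ with
$r$ rows and $N$ boxes satisfies
\begin{equation}\label{growth}
f^\mu\ge r^N N^{-O(1)}\qquad(r\text{ fixed}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{odd}]
The leading term is given by Proposition~\ref{top}. If $r=1$, then
$\kappa=f^\mu=1$. Let $r\ge2$. The form $\theta_I$ is $G$-invariant,
because $G$ acts trivially on the one-dimensional top degree of
$\overline\Ff_p[\xi]/(\xi_1^p,\ldots,\xi_r^p)$. By \eqref{thetas} and (1),
$\kappa\le\chi(E^{\otimes N})=f^\mu$. Now apply Lemma~\ref{steinberg} with
$Y$ trivial and $l_0=0$, and use \eqref{growth}.
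\end{proof}

For the rest of this section $q=2$, so that $N=rc$. We use the usual
notation $s_\nu$, $e_i$, $p_i$ and $\langle\,,\rangle$ for symmetric
functions. We write $s_\nu^{[2]}$ for $s_\nu$ with all its variables
squared. Define
$$\chi_k=\sum_\nu\big\langle s_{\lambda+\nu},\;
s_\nu^{[2]}\,(e_1+e_2+\cdots)^{N-k}\big\rangle,$$
the sum being over partitions $\nu$ with at most $r$ parts. Only those with
$|\nu|\le k$ contribute.

\begin{Proposition}\label{allk}
For fixed $r\ge2$ and $k\ge0$ there is a constant $\eta<r$ such that
$\rho_{N-k}=\chi_k+O(\eta^N)$ as $c\to\infty$.
\end{Proposition}

\begin{proof}
Put $m=N-k$. Let $g$ be an $r\times r$ matrix of indeterminates, let a
superscript $(2)$ denote squaring of all entries, and let
$$\mathcal A=\overline\Ff_2[g,w_1,\ldots,w_m]\big/
\big(w_i^{(2)}-gw_i:\ i\in[m]\big).$$
This ring is free over $\overline\Ff_2[g]$, with the squarefree monomials
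in $w$ as a basis. An element $\tau\in\mathrm{GL}_r$ acts by
$w_i\mapsto\tau w_i$ and $g\mapsto\tau^{(2)}g\tau^{-1}$. The fibre at $g=1$
is the ring of functions on $(\Ff_2^r)^m$. By Lang's theorem the orbit of
$g=1$ consists of all invertible matrices. So the fibres over them are
reduced, and a semi-invariant of given weight is determined by its
specialization at $g=1$.

Let $w$ be a sum of some of the $w_i$. Then
$(g+\operatorname{diag}w)\,w=0$. Hence over the invertible matrices
$$\det(g+\operatorname{diag}w)=\det(g)\,\delta(w).$$
So this element is a semi-invariant of weight $\det$ which specializes to
$\delta(w)$. Each column of $B_m$ is a product of $c$ such functions
$\delta(w)$. Therefore the column space of $\Phi_m$, which lies in that of
$B_m$, lifts uniquely to a space $\mathcal C\subseteq\mathcal A$ of
semi-invariants of weight $\det^c$. By uniqueness, $\mathcal C$ is stable
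under permutations of the letters, and its elements vanish when any $w_i$
is set equal to zero.

Filter $\mathcal A$ by the powers of the ideal generated by the entries of
$g$. These entries span the module $\Gamma=E^{[2]}\otimes E^*$, where
$E^{[2]}$ is the Frobenius twist of $E$. By freeness, the associated graded
module is $S(\Gamma)\otimes(\bigwedge E)^{\otimes m}$. The action of the
scalar matrices shows that $\operatorname{gr}\mathcal C$ lies in the direct
sum of the $G$-invariants of the pieces
\begin{equation}\label{piece}
S^d(\Gamma)\otimes\textstyle\bigwedge^{\beta_1}E\otimes\cdots\otimes
\bigwedge^{\beta_m}E,\qquad \beta_i\ge1,\quad d+\sum_i\beta_i=N .
\end{equation}
There are $O(N^k)$ pieces. Each has the form $Y\otimes E^{\otimes l}$,
where $Y$ is the product of $S^d(\Gamma)$ and the factors with
$\beta_i\ge2$. Only finitely many modules $Y$ occur as $c$ varies. By the
Cauchy identity, the values of $\chi$ on the pieces add up to $\chi_k$. By
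Lemma~\ref{steinberg}, with $\theta$ a bracket, it is now enough to show
that in each piece $\operatorname{gr}\mathcal C$ contains an element
$v\otimes\theta^{\otimes i}$, where $v$ depends only on $Y$ and has values
spanning $Y$.

By Section 5 with $c=1$, a bracket is a linear combination of functions
$\delta(w)$. So a product of $c$ brackets lies in the column space of
$B_m$. If it involves all $m$ letters, then it lies in the column space of
$\Phi_m$, by the proof of Lemma~\ref{poly}. It is its own lift, and so it
belongs to $\mathcal C$.

For the rectangle with $r$ rows and $r+1$ columns we have $f_\row>f_\col$.
By Lemma~\ref{dims} there is a nonzero $s\in S_\row$ of this shape with
$\partial s=0$. Thus $s=\sum_as_ax_a^2$, with each $s_a$ multilinear in the
other letters. When $x$ is one of the $w_i$, we have $s=\sum_as_a(gx)_a$ in
$\mathcal A$. The values of $(s_a)$ span a nonzero $G$-stable subspace of a
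simple module. Hence the values of $s$, as $x$ and the other letters vary,
span $\Gamma$.

Now multiply together $d$ copies of $s$ and, for each $i$ with
$\beta_i\ge2$, a further $\beta_i$ brackets containing the letter $i$. Use
new letters in every other place. The leading form $v$ of this product has
values spanning $Y$, since a bracket containing $w_i$ takes every linear
form in $w_i$ as a value. For large $c$, multiplying by brackets on new
letters until there are $c$ brackets gives the required element of
\eqref{piece}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{third}]
Suppose that such a function exists. By Lemma~\ref{poly} and
Theorem~\ref{main}, there is then a rational function $Q$ with
$\rho_{N-2}/f=Q(r,c)$ for all large $r$ and $c$. Both $\rho_{N-2}$ and $f$
are symmetric in $r$ and $c$, so $Q$ is symmetric.

For $r,c\ge2$ and $m=N-2$ we have
\begin{align*}
\chi_2={}&m\langle s_\lambda,e_3e_1^{m-1}\rangle
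+\tbinom m2\langle s_\lambda,e_2^2e_1^{m-2}\rangle
+m\langle s_{\lambda+(1)},p_2e_2e_1^{m-1}\rangle\\
&+\big\langle s_{\lambda+(2)},\tfrac12(p_2^2+p_4)e_1^m\big\rangle
+\big\langle s_{\lambda+(1,1)},\tfrac12(p_2^2-p_4)e_1^m\big\rangle .
\end{align*}
These are combinations of values of irreducible characters of symmetric
groups on permutations moving at most four points. For a fixed cycle type
moving $j$ points, the character value multiplied by
$|\mu|(|\mu|-1)\cdots(|\mu|-j+1)/f^\mu$ is a polynomial in $|\mu|$ and the
power sums of the contents of $\mu$ \cite{cgs}. In addition to
\eqref{hooks}, the hook length formula gives
$$\frac{f^{\lambda+(2)}}f=\binom{N+2}2\frac{r(r+1)}{\sigma(\sigma+1)},\qquad
\frac{f^{\lambda+(1,1)}}f=\binom{N+2}2\frac{r(r-1)}{\sigma(\sigma-1)} .$$
Hence $\chi_2/f=Q'(r,c)$ for all $r,c\ge2$, where $Q'$ is a rational
function with no poles in that range.

For each large fixed $r$, Proposition~\ref{allk} and \eqref{growth} show
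that $Q-Q'$ decays exponentially in $c$, so it vanishes identically in $c$.
Thus $Q=Q'$, and $Q'$ is symmetric. But the Murnaghan--Nakayama rule
evaluates the five terms of $\chi_2$ as
\begin{align*}
0+140+112+21+14&=287 &&\text{for }(r,c)=(2,5),\\
112+532-400+42+0&=286 &&\text{for }(r,c)=(5,2).
\end{align*}
Since $f=42$ in both cases, this is a contradiction.
\end{proof}

\section{The Incidence Between Flats in $\AG(n,q)$}

Let $q=p^t$ be arbitrary again. For $n+1\ge r+c$, let $R'(n)$ be the
$p$-rank of the incidence matrix of $(r-1)$-flats and $(n-c)$-flats of
$\AG(n,q)$.

\begin{Theorem}
We have $R'(n)=R(n+1)+O(n^{M-rt(p-1)})$. In particular, if $q=2^t$ and
$rt\ge2$, then
$$R'(n)=\Big(\frac{n^{rc}}h\Big)^t
\Big(1+\frac{\gamma+trc}{n}+O(n^{-2})\Big).$$
\end{Theorem}

\begin{proof}
Use the letters $0,1,\ldots,n$, and let $H_0$ be the hyperplane of
$\Ff_q^{n+1}$ on which coordinate $0$ vanishes. The flats correspond to the
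subspaces not contained in $H_0$. A subspace of $H_0$ contains no such
subspace. So $R(n+1)-R'(n)$ is the dimension of the space of functions $F$
in the column space of $B_{n+1}$ which vanish on all $r$-subspaces not
contained in $H_0$.

By the proof of Lemma~\ref{same}, such an $F$ vanishes whenever $w_0\ne0$.
Thus $F=\delta(w_0)F'(w_1,\ldots,w_n)$. Write these functions as reduced
polynomials in coordinates over $\Ff_p$. By \eqref{delta}, $F$ has degree
at most $M$, while $\delta(w_0)$ has degree $rt(p-1)$. Hence $F'$ has
degree at most $M-rt(p-1)$. The polynomials with this property form a space
of dimension $O(n^{M-rt(p-1)})$. The second statement now follows from
Theorem~\ref{main}.
\end{proof}

\end{document}
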